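\documentclass[letterpaper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HOM}[1]{\textsf{HOM}(#1)}

\title{Testing Homomorphisms with Subpolynomially Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
  Let $\caB$ be a finite relational structure.
  A tester for homomorphisms to $\caB$ knows a structure $\caA$ with $n$ weighted elements and can query a map $f:A\to B$.
  It must tell whether $f$ is a homomorphism or is $\epsilon$-far from every homomorphism.

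  We show that majority polymorphisms mark the boundary of subpolynomial testability.
  (i) If $\caB$ has a majority polymorphism, then $n^{O(1/\log\log n)}$ queries suffice for all $\epsilon\geq 2^{-\sqrt{\log n}}$.
  (ii) Otherwise, $n^{\Omega(\log(1/\epsilon)/\log\log n)}$ queries are necessary for all small $\epsilon\geq 1/\log n$. This is $n^{\Omega(1)}$ at $\epsilon=1/\log n$.
  (iii) If $\caB$ has no $4$-ary near-unanimity polymorphism, then $n^{\Omega(1)}$ queries are necessary already for a constant $\epsilon$.
  Both lower bounds hold for adaptive testers with two-sided error.
  They apply to structures with sublinear testers, for which the known general lower bound was $\Omega(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}
Fix a finite relational structure $\caB$.
The problem $\HOM{\caB}$ concerns homomorphisms from a given structure $\caA$ to $\caB$, that is, solutions of a constraint satisfaction problem.
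It includes list $H$-homomorphisms, satisfying assignments of $k$-CNF formulas, and monotone Boolean functions on posets.
In the testing version, $\caA$ and a weight function on its $n$ elements are known, and a map $f:A\to B$ is available through queries.
A tester has to accept homomorphisms and to reject maps that must be changed on weight at least $\epsilon$ to become homomorphisms.

Yoshida~\cite{Yos11} classified list $H$-homomorphism problems according to whether the number of queries is constant, sublinear or linear.
Chen, Valeriote and Yoshida~\cite{CVY} extended the constant case to all finite structures.
Between constant and linear the known bounds are far apart.
For a structure that has a near-unanimity polymorphism and is not constant-query testable, they are $\Omega(\log n/\log\log n)$ and a fixed power of $n$.

In this paper, we determine on which side of this gap each finite structure lies.
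A \emph{$k$-ary near-unanimity operation}, $k\geq 3$, is one that returns $a$ whenever at least $k-1$ of its arguments equal $a$.
A \emph{majority operation} is a ternary one.

\begin{theorem}\label{thr:main}
  Let $\caB$ be a finite relational structure.
  \begin{enumerate}
  \item[(i)] If $\caB$ has a majority polymorphism, then $\HOM{\caB}$ has a one-sided error tester with $n^{O(1/\log\log n)}$ queries for all $\epsilon\geq 2^{-\sqrt{\log n}}$.
    The constant in the exponent does not depend on $\epsilon$.
  \item[(ii)] Otherwise, there are $c,\epsilon_0>0$ such that, for all large $n$ and all $1/\log n\leq\epsilon\leq\epsilon_0$, every tester for $\HOM{\caB}$ makes at least $n^{c\log(1/\epsilon)/\log\log n}$ queries.
  \end{enumerate}
\end{theorem}

The two bounds are incompatible both at $\epsilon=1/\log n$ and at a small enough constant $\epsilon$, so we obtain the following characterization.

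\begin{corollary}
  The following are equivalent.
  \begin{enumerate}
    \setlength{\itemsep}{0pt}
  \item $\caB$ has a majority polymorphism.
  \item $\HOM{\caB}$ is testable with $n^{o(1)}$ queries for $\epsilon=1/\log n$.
  \item There is a constant $C$ such that, for every fixed $\epsilon>0$, $\HOM{\caB}$ is testable with $O_\epsilon(n^{C/\log\log n})$ queries.
  \end{enumerate}
\end{corollary}

One step further up the near-unanimity hierarchy, the lower bound is polynomial for a constant $\epsilon$.

\begin{theorem}\label{thr:constant}
  If $\caB$ has no $4$-ary near-unanimity polymorphism, then there are constants $c,\epsilon>0$ such that, for all large $n$, every tester for $\HOM{\caB}$ makes at least $n^c$ queries.
\end{theorem}

For example, consider CNF formulas whose clauses consist of $k$ negative literals.
For every $k$ their assignments have a sublinear tester~\cite{BY}.
By our results the query complexity is subpolynomial for $k=2$, polynomial at $\epsilon=1/\log n$ for $k=3$, and polynomial at a constant $\epsilon$ for $k\geq 4$.
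For list $H$-homomorphisms, Theorem~\ref{thr:main}~(i) applies to all bi-arc graphs~\cite{EKLT}, and it replaces the bound $O(\sqrt{n/\epsilon})$ of~\cite{Yos11}.
All other graphs need $\Omega(n)$ queries~\cite{Yos11}.

One case is not settled in its strongest form.
If $\caB$ has a $4$-ary near-unanimity polymorphism but no majority, we do not prove a polynomial lower bound for a \emph{constant} $\epsilon$.
Our reduction would give one from Ruzsa--Szemer\'edi graphs with polynomially many induced matchings of linear size.
We also note that only queries are counted, and we make no claim on running time.

The main work is in the lower bounds.
We encode one of $t$ tags so that it can be certified by reading $r$ bits, in many evenly spread ways.
We then show that any such encoding yields an $(r+1)$-ary constraint system on which adaptive testers need $t^{\Omega(1)}$ queries.
For $r=3$ we construct an encoding of polynomial length and constant density.

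\paragraph{Related works:}
Fischer et al.~\cite{FLNRRS} tested monotonicity on posets and 2-CNF assignments with $O(\sqrt{n/\epsilon})$ queries.
They proved a lower bound of $n^{\Omega(1/\log\log n)}$ for non-adaptive testers, from which $\Omega(\log n/\log\log n)$ follows for adaptive ones.
For real-valued functions, the non-adaptive bound was recently raised to $n^{1/2-o(1)}$~\cite{Yos26}.
Linear lower bounds originate in~\cite{BHR}, and Boolean structures were classified in~\cite{BY}.
By~\cite{CVY}, constant-query testability is equivalent to having both a majority and a Maltsev polymorphism, and a near-unanimity polymorphism gives a sublinear tester.
The linear lower bound of~\cite{CVY} for all structures without near-unanimity is for one-sided error and does not count existentially quantified variables in $n$.
Alon's bound for triangle-freeness~\cite{Alon} also concerns ternary constraints, but it does not grow with $n$ when $\epsilon$ is fixed.

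Our proofs borrow several ideas.
The tester combines conditioning to reduce global correlation~\cite{BRS,RT} with the trace method for finding small non-expanding sets~\cite{ABS,Ste}.
The two-query encoding is a variant of the constructions in~\cite{Beh,RS,FLNRRS}, with the paraboloid shifts also used in~\cite{Yos26}.
The three-query encoding uses polynomial secret sharing as in private information retrieval~\cite{CGKS}.
Its treatment of ever sparser errors resembles the rounds of~\cite{HW}.
The hard hypergraph follows the number-on-the-forehead pattern of~\cite{CFL}, and the final reduction uses the indicator construction of~\cite{JCG}.

\paragraph{Organizations:}
Section~\ref{sec:pre} fixes notation and lists the results we quote.
Section~\ref{sec:upper} proves Theorem~\ref{thr:main}~(i).
Section~\ref{sec:cert} constructs the encodings.
Section~\ref{sec:lower} uses them to prove Theorem~\ref{thr:main}~(ii) and Theorem~\ref{thr:constant}.

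\section{Preliminaries}\label{sec:pre}
Logarithms are to base $2$, and $[m]=\{1,\ldots,m\}$.
The universe of a structure $\caB$ is $B$.

\paragraph{Testing homomorphisms:}
We use the model of~\cite{Yos11,CVY}.
An input is a triple $(\caA,w,f)$.
Here $\caA$ has $n$ elements and admits a homomorphism to $\caB$, $w:A\to[0,1]$ has total weight $1$, and $f:A\to B$ is given by an oracle.
The map $f$ is \emph{$\epsilon$-far} if every homomorphism differs from it on a set of weight at least $\epsilon$.
A \emph{tester} accepts homomorphisms and rejects $\epsilon$-far maps, each with probability at least $2/3$.
It may be adaptive, and it has \emph{one-sided error} if it never rejects a homomorphism.
Adding isolated elements of weight zero shows that a lower bound for $n$ elements also holds for any larger number.

\paragraph{Polymorphisms:}
The power $\caB^N$ has universe $B^N$, with relations defined coordinatewise.
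A \emph{polymorphism} of $\caB$ is a homomorphism from $\caB^N$ to $\caB$.

Let $N=2^k-1$, and index the coordinates of $B^N$ by the nonempty sets $S\subseteq[k]$.
For $i\in[k]$ and $a,b\in B$, let $\gamma_i(a,b)\in B^N$ have entry $b$ at $S$ if $i\in S$, and entry $a$ otherwise.
An operation $g:B^N\to B$ is a \emph{$k$-cube operation} if $g(\gamma_i(a,b))=a$ for all $i,a,b$.

We quote three results.

\begin{lemma}[\cite{BP}]\label{lmm:helly}
  Suppose that $\caB$ has a majority polymorphism.
  A partial map from $A$ to $B$ extends to a homomorphism if each of its restrictions to at most two elements does.
\end{lemma}

\begin{lemma}[\cite{BIMMVW}]\label{lmm:cube}
  Let $k\geq 3$.
  A variety with a $k$-cube term is congruence modular.
  If it is also congruence distributive, then it has a $k$-ary near-unanimity term.
\end{lemma}

\begin{lemma}[\cite{BY,Yos11}, see~\cite{CVY}]\label{lmm:linear}
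  If the variety generated by the polymorphism algebra of $\caB$ is not congruence meet-semidistributive, then testing $\HOM{\caB}$ requires $\Omega(n)$ queries for some constant $\epsilon>0$.
\end{lemma}

A modular meet-semidistributive lattice is distributive, so the last two lemmas give the following.

\begin{corollary}\label{crl:cube}
  If $\caB$ has a $k$-cube polymorphism but no $k$-ary near-unanimity polymorphism, where $k\geq3$, then testing $\HOM{\caB}$ requires $\Omega(n)$ queries for some constant $\epsilon>0$.
\end{corollary}

\section{Structures Testable with Subpolynomially Many Queries}\label{sec:upper}
The goal of this section is the following lemma.

\begin{lemma}\label{lmm:upper}
  There is an absolute constant $C$ with the following property.
  If $\caB$ has a majority polymorphism, then for every integer $J\geq1$, $\HOM{\caB}$ has a one-sided error tester with at most $n^{1/J}(2|B|/\epsilon)^{C^J}$ queries.
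\end{lemma}

Theorem~\ref{thr:main}~(i) follows by taking the largest $J$ with $C^J\leq(\log n)^{1/4}$.

We first study a search problem.
A bipartite graph $G$ with sides $U,V$ is known, and sets $L\subseteq U$ and $R\subseteq V$ are given by membership oracles.
The induced subgraph $G[L,R]$ has a large matching, and we want to find one edge of $G[L,R]$.
By the minimax theorem, we may assume that the distribution of the input is known.
After a few queries, we will either know a likely edge or be able to pass to a much smaller subgraph.

\begin{lemma}\label{lmm:pin}
  Let $R$ be a random subset of $V$, where $|V|\leq n$, and let $\kappa\geq 1$ be an integer.
  There is $Q\subseteq V$ with $|Q|\leq\kappa$ such that the covariance matrix $\Sigma$ of $\one_R$ conditioned on $R\cap Q$ satisfies $\E\|\Sigma\|_F^2\leq n^2/\kappa$.
\end{lemma}
\begin{proof}
  Conditioning further on the bit $\one_R(v)$ lowers the expected variance of $\one_R(u)$ by $\Sigma_{uv}^2/\Sigma_{vv}\geq\Sigma_{uv}^2$, where $0/0=0$.
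  Hence, as long as $\E\|\Sigma\|_F^2>n^2/\kappa$, adding a suitable $v$ to $Q$ lowers $\E\tr\Sigma$ by more than $n/\kappa$.
  The trace is at most $n$ initially, so this happens fewer than $\kappa$ times.
\end{proof}

For a matrix $P$, we write $P(S,T)=\sum_{u\in S,v\in T}P_{uv}$.

\begin{lemma}\label{lmm:local}
  Let $j\geq 1$ be an integer, and suppose that $|U|,|V|\leq n\leq K^j$, $0<\lambda<1$ and $\lambda^{2^j}\geq4/K$.
  Let $P$ be a nonnegative $U\times V$ matrix with row and column sums at most $1$.
  Let $\Sigma$ be a positive semidefinite $V\times V$ matrix with
  \[
    \tr\Sigma\leq n,\qquad \|\Sigma\|_F^2\leq n^2/K^6,\qquad \tr(P\Sigma P^\top)\geq\lambda n .
  \]
  Then there are an integer $1\leq i<j$ and nonempty sets $S\subseteq U$, $T\subseteq V$ of size at most $n/K^i$ such that
  $P(S,T)\geq\frac1{16}\lambda^{2^{i+1}}(|S|+|T|)$.
\end{lemma}
\begin{proof}
  Put $h=\log K/\log(1/\lambda)\geq2^j$, $t=\lfloor h\rfloor+1\leq2h$ and $W=P^\top P$.
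  Jensen's inequality in an eigenbasis of $W$ gives $\tr(W^t\Sigma)\geq\lambda^tn$.
  By Cauchy--Schwarz, $\|W^t\|_F^2\geq\lambda^{2t}K^6\geq K^2$.
  So some standard basis vector $x_0$ satisfies $n\|W^tx_0\|_2^2\geq K^2$.

  Obtain $x_1,\ldots,x_{2t}$ from $x_0$ by applying $P$ and $P^\top$ alternately.
  These vectors are nonnegative and have $\ell_1$-norm at most $1$.
  The numbers $a_s=n\|x_s\|_2^2$ are nonincreasing and lie in $[K^2,K^j]$.
  Say that $s<2t$ has \emph{scale} $i$ if $K^{i+1}\leq a_s<K^{i+2}$, so that $1\leq i<j$.
  Suppose that $a_{s+1}<\lambda^{2^i}a_s$ whenever $s$ has scale $i$.
  Then at most $1+h/2^i$ indices have scale $i$.
  This gives $2t\leq j-1+h<2h$, which is false.

  Hence there are a scale $i$ and consecutive vectors $x,y$ of the sequence with $a:=\|x\|_2^2\geq K^{i+1}/n$ and $\rho a\leq\|y\|_2^2\leq a$, where $\rho=\lambda^{2^i}\geq4/K$.
  By symmetry assume that $y=Px$.
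  Let $x',y'$ be obtained by replacing the entries smaller than $\rho a/4$ with zero.
  Their supports have size at most $4/(\rho a)\leq n/K^i$.
  Each of the two truncations lowers $\langle y,Px\rangle=\|y\|_2^2$ by at most $\rho a/4$, so $\langle y',Px'\rangle\geq\rho a/2$.
  Since $\sum P_{uv}\max(y'_u,x'_v)^2\leq2a$, Cauchy--Schwarz gives
  \[
    \sum_{u,v}P_{uv}\min(y'_u,x'_v)^2\geq\frac{\rho^2a}{8}\geq\frac{\rho^2}{16}\bigl(\|y'\|_2^2+\|x'\|_2^2\bigr).
  \]
  For $\xi>0$ let $S_\xi=\{u:(y'_u)^2>\xi\}$ and $T_\xi=\{v:(x'_v)^2>\xi\}$.
  The last inequality reads $\int P(S_\xi,T_\xi)\,d\xi\geq\frac{\rho^2}{16}\int(|S_\xi|+|T_\xi|)\,d\xi>0$.
  Some $\xi$ therefore gives the required sets.
\end{proof}

\begin{lemma}\label{lmm:search}
  Let $0<\epsilon\leq1/2$, and let $j\geq0$ and $K\geq\epsilon^{-200^j}$ be integers with $|U|,|V|\leq n\leq K^j$, where $n\geq 1$.
  Let $(L,R,M)$ be random, where $M$ is a matching in $G[L,R]$ and $\E|M|\geq\epsilon n$.
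  Then some deterministic algorithm with at most $jK^7+2$ queries finds an edge of $G[L,R]$ with probability at least $\epsilon^{200^j}$.
\end{lemma}
\begin{proof}
  We use induction on $j$.
  If $j=0$, then $G$ has a single edge, and we query its ends.

  Let $j\geq1$.
  Query the set $Q$ given by Lemma~\ref{lmm:pin} with $\kappa=K^7$.
  With probability at least $\epsilon/2$, the conditional expectation of $|M|$ is at least $\epsilon n/2$.
  By Markov's inequality, $\|\Sigma\|_F^2>n^2/K^6$ has probability at most $1/K\leq\epsilon/4$.
  So, with probability at least $\epsilon/4\geq\epsilon^3$, the first event occurs and the second does not.
  We condition on such an outcome from now on.

  Let $P$ be the matrix with entries $\Pr[uv\in M]$, except that all rows and columns with sum less than $\epsilon/8$ are replaced with zeros.
  Its row and column sums are at most $1$, and its total is at least $\epsilon n/4$.
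  If $P_{uv}>0$, then both $\Pr[u\in L]$ and $\Pr[v\in R]$ are at least $\epsilon/8$.
  Thus
  \[
    \sum_{u,v}P_{uv}\Pr[u\in L]\Pr[v\in R]\geq\epsilon^3n/256 .
  \]
  If some edge $uv$ has $\Pr[u\in L,v\in R]\geq\epsilon^3/512\geq\epsilon^{12}$, we query its ends.

  Otherwise $\E\langle\one_L,P(\one_R-\E\one_R)\rangle\leq-\epsilon^3n/512\leq-\epsilon^{12}n$.
  As $\|\one_L\|_2^2\leq n$, Cauchy--Schwarz gives
  \[
    \tr(P\Sigma P^\top)=\E\|P(\one_R-\E\one_R)\|_2^2\geq\epsilon^{24}n.
  \]
  Apply Lemma~\ref{lmm:local} with $\lambda=\epsilon^{24}$, which is allowed because $24\cdot2^j+2\leq200^j$.
  We obtain $i,S,T$ with $n':=\max(|S|,|T|)\leq K^{j-i}$ and
  \[
    \E|M\cap(S\times T)|\geq\epsilon^{48\cdot2^i+4}n'\geq\epsilon^{100^i}n'.
  \]
  We continue in $G[S,T]$ by the induction hypothesis, with parameters $n'$, $j-i$ and $\epsilon^{100^i}$.

  In both cases the conditional probability of success is at least $\epsilon^{100\cdot200^{j-1}}$.
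  Multiplying by $\epsilon^3$ proves the lemma.
\end{proof}

\begin{corollary}\label{crl:search}
  There is an absolute constant $C_0$ with the following property.
  For $|U|,|V|\leq n$, $0<\epsilon\leq1/2$ and an integer $J\geq1$, some randomized algorithm with at most $n^{1/J}\epsilon^{-C_0^J}$ queries finds an edge of $G[L,R]$ with probability at least $2/3$ whenever $G[L,R]$ has a matching of size at least $\epsilon n$.
\end{corollary}
\begin{proof}
  Put $j=7J$, $p=\epsilon^{200^j}$ and $K=\lceil\max(n^{1/j},1/p)\rceil$.
  By Lemma~\ref{lmm:search} and the minimax theorem, a randomized algorithm with $jK^7+2$ queries succeeds with probability at least $p$ on every such input.
  Repeat it $\lceil2/p\rceil$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:upper}]
  Let $N=\lceil2n/\epsilon\rceil$, and give each $v\in A$ exactly $c_v=\lfloor w(v)N\rfloor$ copies.
  Each side of $G$ consists of the triples $(v,i,b)$ with $v\in A$, $i\in[c_v]$ and $b\in B$, so it has size at most $|B|N$.
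  Join $(u,i,a)$ on the left to $(v,i',b)$ on the right if no homomorphism $g$ has $g(u)=a$ and $g(v)=b$.
  Let both $L$ and $R$ consist of the triples $(v,i,f(v))$.
  If $f$ is a homomorphism, then $G[L,R]$ has no edge.

  Suppose that $f$ is $\epsilon$-far, and let $M$ be a maximal matching in $G[L,R]$.
  Let $A'$ be the set of elements that have an unmatched triple in $L$ and an unmatched triple in $R$.
  By maximality and Lemma~\ref{lmm:helly}, $f|_{A'}$ extends to a homomorphism.
  Hence $w(A\setminus A')\geq\epsilon$, and
  \[
    2|M|\geq\sum_{v\notin A'}c_v\geq\epsilon N-n\geq\epsilon N/2 .
  \]
  The tester runs Corollary~\ref{crl:search} with parameters $|B|N$ and $\epsilon/(4|B|)$, and rejects if an edge is found.
\end{proof}

\section{Certificates of Constant Size}\label{sec:cert}
This section constructs the encodings used in the lower bounds.

\begin{definition}
  An \emph{$(r,t,\alpha)$-certificate system} on a finite set $X$ consists of $t$ \emph{tags} and, for each tag $\tau$, sets $P_1(\tau),\ldots,P_r(\tau)\subseteq X$ and a distribution $\mu_\tau$ on $P(\tau)=P_1(\tau)\times\cdots\times P_r(\tau)$, such that
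  \begin{enumerate}
    \setlength{\itemsep}{0pt}
  \item if $\sigma\neq\tau$, then no tuple in the support of $\mu_\tau$ belongs to $P(\sigma)$, and
  \item under $\mu_\tau$, each coordinate takes any given value with probability at most $1/(\alpha|X|)$.
  \end{enumerate}
\end{definition}

For instance, $t$ edge-disjoint induced matchings of size $\alpha|X|$ in a bipartite graph on two copies of $X$ form a $(2,t,\alpha)$-certificate system.

\begin{lemma}\label{lmm:two}
  For every integer $m\geq16$ and every even $D\geq2$, there is a $(2,t,1/(4m^2))$-certificate system with $m^{D/4}\leq t\leq m^D$ and $|X|=(2m^2D)^{D+1}$.
\end{lemma}
\begin{proof}
  As tags, greedily choose words in $[m]^D$ at pairwise Hamming distance at least $D/2$.
  Each choice excludes at most $2^Dm^{D/2}$ words, so $t\geq(\sqrt m/2)^D\geq m^{D/4}$.
  Let $W=2m^2D$ and $X=\bbZ_W^D\times\bbZ_W$.
  For a tag $\sigma$, define elements of $\bbZ_W$ by
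  \[
    \theta^1_\sigma(x,z)=z-2\langle\sigma,x\rangle,\qquad \theta^2_\sigma(x,z)=z-2\langle\sigma,x\rangle+\|\sigma\|_2^2 .
  \]
  Let $P_i(\sigma)$ be the set on which $\theta^i_\sigma\in\{0,\ldots,D/2-1\}$.
  It has density $1/(4m^2)$.
  To sample from $\mu_\tau$, pick $(x,z)\in P_1(\tau)$ uniformly and pair it with $(x+\tau,z+\|\tau\|_2^2)$.
  We have
  \[
    \theta^2_\sigma(x+\tau,z+\|\tau\|_2^2)-\theta^1_\sigma(x,z)=\|\sigma-\tau\|_2^2 .
  \]
  For $\sigma=\tau$, this shows that the second point is uniform in $P_2(\tau)$.
  For $\sigma\neq\tau$, the right-hand side lies in $[D/2,W/2]$.
  It is therefore not congruent to a difference of two numbers in $\{0,\ldots,D/2-1\}$.
\end{proof}

For constant $\alpha$, Lemma~\ref{lmm:two} gives only $t=|X|^{\Omega(1/\log\log|X|)}$, because each of the $D$ coordinates takes $\log D$ bits.
A third query removes this loss.

\begin{lemma}\label{lmm:three}
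  For every $D\geq1$, there is a $(3,t,1/128)$-certificate system with $2^{D/8}\leq t\leq2^D$ and $|X|=2^{O(D)}$.
\end{lemma}

The key step is to write a vector as a combination of three shares, each of which has $O(D)$ bits and is independent of the vector.
We mask each coordinate modulo a constant.
The masks occasionally wrap around, which leaves a sparse error.
A sparse vector can be shared much more cheaply, so we can afford a larger modulus for it, and we repeat.

\begin{lemma}\label{lmm:share}
  For every $D\geq1$, there are a set $Y$ of size $2^{O(D)}$ and a map $\phi:Y\to\bbZ^D$ with the following property.
  For each $v\in\{-1,1\}^D$ there is a random triple $(y_{-1},y_0,y_1)$ such that each $y_\lambda$ is uniform on $Y$ and, with probability at least $1/2$,
  \begin{equation}\label{eq:share}
    \phi(y_{-1})-2\phi(y_0)+\phi(y_1)=2v .
  \end{equation}
\end{lemma}
\begin{proof}
  Put
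  \[
    d_\ell=4^{\ell-1},\qquad b_\ell=2^{\ell(\ell-1)},\qquad m_\ell=2^{20\cdot3^\ell},
  \]
  so that $b_0=b_1=1$, $b_\ell=d_\ell b_{\ell-1}$ and $m_\ell=m_{\ell-1}^3$.
  Let $h\geq1$ be the largest integer with $b_h\leq D$.
  Take $\lceil D/b_h\rceil\leq4^h$ rooted trees of height $h$, in which leaves have level $0$ and a node of level $\ell\geq 1$ has $d_\ell$ children.
  A node of level $\ell$ has $b_\ell$ leaves below it, and the total number of leaves is between $D$ and $2D$.
  We pad $v$ with zeros and index its coordinates by the leaves.
  The extra coordinates are discarded at the end.

  \emph{The set $Y$.}
  A \emph{key} for a node $u$ of level $\ell\geq1$ is a pair $\kappa=(\kappa',\kappa'')$ of vectors over $\{0,\ldots,m_\ell-1\}$, of lengths $d_\ell$ and $b_{\ell-1}$.
  Let $\phi_u(\kappa)=\kappa'\otimes\kappa''$ be the integer vector that equals $\kappa'_i\kappa''$ on the leaves below the $i$-th child of $u$, and vanishes outside the subtree of $u$.
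  An element of $Y$ is a choice of a key for each node of positive level, and $\phi$ is the sum of the maps $\phi_u$.
  There are at most $2D/b_\ell$ nodes of level $\ell$, so
  \[
    \log|Y|\leq2D\sum_{\ell\geq1}\Bigl(\frac1{b_{\ell-1}}+\frac1{d_\ell}\Bigr)\cdot20\cdot3^\ell=O(D).
  \]

  \emph{The triple.}
  Choose all keys $\kappa_u$ uniformly and independently.
  Going upwards, we define for each node $u$ a \emph{remainder} $z_u$, which is a vector of even integers indexed by the leaves below $u$.
  The remainder of a leaf is the corresponding entry of $2v$.
  A node \emph{fails} if its remainder is nonzero.

  Let $u$ have level $\ell\geq1$.
  If exactly one child fails, say the $i$-th one with remainder $z$, put $s_u=(e_i,z/2)$.
  Otherwise put $s_u=0$.
  For $\lambda\in\{-1,0,1\}$, the key of $u$ in $y_\lambda$ is $\kappa_{u,\lambda}=(\kappa_u+\lambda s_u)\bmod m_\ell$.
  Let
  \[
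    \Delta_u=\phi_u(\kappa_{u,-1})-2\phi_u(\kappa_{u,0})+\phi_u(\kappa_{u,1}),
  \]
  and let $z_u$ be the concatenation of the remainders of the children, minus $\Delta_u$.
  As $m_\ell$ is even, $\kappa_{u,-1}\equiv\kappa_{u,1}\pmod2$.
  So $\Delta_u$ and $z_u$ are even.
  Entries of $\Delta_u$ are at most $2m_\ell^2$ in absolute value, and induction gives $\|z_u\|_\infty\leq3m_\ell^2$.

  The shift $s_u$ depends only on the keys strictly below $u$.
  Hence each $y_\lambda$ is uniform on $Y$.
  Also, $2v-\sum_u\Delta_u$ is the concatenation of the remainders of the roots.
  Thus~\eqref{eq:share} holds if no root fails.

  \emph{Failure probability.}
  We claim that a node $u$ of level $\ell\geq1$ fails with probability at most $2^{-8\ell-8}$.
  If no child fails, then $z_u=0$.
  Suppose that exactly one child fails and that no coordinate of $\kappa_u\pm s_u$ leaves $\{0,\ldots,m_\ell-1\}$.
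  Then $\phi_u(\kappa_{u,\lambda})$ is a quadratic polynomial in $\lambda$ with leading coefficient $e_i\otimes z/2$.
  So $\Delta_u=e_i\otimes z$, and again $z_u=0$.

  Given $s_u$, some coordinate leaves the range with probability at most
  \[
    \frac{2\|s_u\|_1}{m_\ell}\leq\frac{2+3b_{\ell-1}m_{\ell-1}^2}{m_{\ell-1}^3}\leq\frac{4b_{\ell-1}}{m_{\ell-1}}\leq2^{-8\ell-9},
  \]
  where the last step is the inequality $\ell^2+5\ell+13\leq20\cdot3^{\ell-1}$.
  For $\ell=1$ there is only one child, and the claim follows.
  For $\ell\geq2$, the children fail independently because they depend on disjoint sets of keys.
  By induction, two or more of them fail with probability at most $(d_\ell2^{-8\ell})^2=2^{-12\ell-4}\leq2^{-8\ell-9}$.
  This proves the claim.
  Some root fails with probability at most $4^h2^{-8h-8}<1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:three}]
  By the Gilbert--Varshamov bound, we can choose $t\geq2^{D/8}$ tags in $\{-1,1\}^D$ with $\langle\sigma,\tau\rangle\leq D/2$ for $\sigma\neq\tau$.
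  Take $Y$ and $\phi$ from Lemma~\ref{lmm:share}, and define
  \[
    \theta_\sigma(y)=\frac{\langle\sigma,\phi(y)\rangle}{8D}\bmod1 .
  \]
  Let $X=Y\times\{0,\ldots,63\}$.
  All three sets $P_i(\sigma)$ are equal to $\{(y,\lfloor64\,\theta_\sigma(y)\rfloor):y\in Y\}$.
  To sample from $\mu_\tau$, take the triple for $v=\tau$ conditioned on~\eqref{eq:share}, and attach $\lfloor64\,\theta_\tau(y_\lambda)\rfloor$ to each $y_\lambda$.
  Each coordinate takes any given value with probability at most $2/|Y|=128/|X|$.

  For a triple in the support of $\mu_\tau$ and any tag $\sigma$,
  \[
    \theta_\sigma(y_{-1})-2\theta_\sigma(y_0)+\theta_\sigma(y_1)\equiv\frac{\langle\sigma,\tau\rangle}{4D}\pmod1 .
  \]
  The right-hand side is $1/4$ for $\sigma=\tau$, and lies in $[-1/4,1/8]$ for $\sigma\neq\tau$.
  These values are at distance at least $1/8$ modulo $1$.
  If the triple were in $P(\sigma)$, we would have $|\theta_\sigma(y_\lambda)-\theta_\tau(y_\lambda)|<1/64$ for all $\lambda$, and the distance would be less than $1/16$.
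\end{proof}

\section{Structures Not Testable with Subpolynomially Many Queries}\label{sec:lower}
This section proves the following lemma and derives both lower bounds from it.

\begin{lemma}\label{lmm:lower}
  Let $r\geq2$ and $k=r+1$, and suppose that $\caB$ has no $k$-cube polymorphism.
  Given an $(r,t,\alpha)$-certificate system on $X$, there is a weighted structure with $O_{\caB,k}((t|X|)^{rk})$ elements on which every tester for $\HOM{\caB}$ with $\epsilon\leq\alpha^r/(4k|B|^2)$ makes more than $t^{1/k}/(2k^2)$ queries.
\end{lemma}

We go through an intermediate problem.
A $k$-uniform hypergraph with $N$ vertices is known, and a vertex set $I$ is given by a membership oracle.
The set $I$ is \emph{independent} if it contains no hyperedge.
It is \emph{$\delta$-far} if at least $\delta N$ vertices must be deleted to make it independent.

\begin{lemma}\label{lmm:hyper}
  Given an $(r,t,\alpha)$-certificate system on $X$ with $r\geq 2$, let $k=r+1$.
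  There is a $k$-uniform hypergraph with $N=2k(t|X|)^r$ vertices on which distinguishing independent sets from $\alpha^r/(2k)$-far sets with probability $2/3$ requires more than $t^{1/k}/(2k)$ queries.
\end{lemma}
\begin{proof}
  Identify the tags with $\bbZ_t$.
  For each $j\in[k]$, fix a bijection $i\mapsto i^j$ from $[k]\setminus\{j\}$ to $[r]$.
  For $a\in[t]^k$ and $i\in[k]$, the \emph{$i$-th face} of $a$ is $F_i(a)=(i,(a_j)_{j\neq i})$.

  \emph{The hypergraph.}
  A vertex is a triple $(F_i(a),(x_j)_{j\neq i},\beta)$ with $x_j\in X$ and $\beta\in\bbZ_2$.
  There are $N$ of them.
  A hyperedge is specified by
  \begin{itemize}
    \setlength{\itemsep}{0pt}
  \item a tuple $a\in[t]^k$ and tags $\tau_1,\ldots,\tau_k$ with $\sum_j\tau_j=0$,
  \item for each $j\in[k]$, a tuple $(x_{j,1},\ldots,x_{j,r})$ in the support of $\mu_{\tau_j}$, and
  \item bits $\beta_1,\ldots,\beta_k$ with $\sum_i\beta_i=1$.
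  \end{itemize}
  It consists of the $k$ vertices $(F_i(a),(x_{j,i^j})_{j\neq i},\beta_i)$, $i\in[k]$.

  \emph{The distributions.}
  Choose independent uniformly random bijections $\pi_1,\ldots,\pi_k:[t]\to\bbZ_t$.
  Call $a\in[t]^k$ \emph{special} if $\sum_j\pi_j(a_j)=0$.
  Every face belongs to exactly one special tuple.
  Given a bit $\rho(F)$ for each face $F$, let $I$ be the set of vertices $(F_i(a),(x_j)_{j\neq i},\beta)$ such that
  \[
    \beta=\rho(F_i(a))\qquad\text{and}\qquad x_j\in P_{i^j}(\pi_j(a_j))\quad\text{for all }j\neq i .
  \]
  In the distribution $\caD_b$, $b\in\bbZ_2$, the bits are uniform subject to $\sum_i\rho(F_i(a))=b$ for every special $a$.
  In the distribution $\caD_*$, they are uniform and independent.

  Suppose that a hyperedge lies in $I$.
  Then $(x_{j,1},\ldots,x_{j,r})\in P(\pi_j(a_j))$, which forces $\pi_j(a_j)=\tau_j$ for every $j$.
  So $a$ is special, and the bits of its faces sum to $1$.
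  Hence $I$ is always independent under $\caD_0$.

  Now fix an outcome of $\caD_1$.
  Pick a special $a$ uniformly, put $\tau_j=\pi_j(a_j)$ and $\beta_i=\rho(F_i(a))$, and draw the $k$ tuples independently from $\mu_{\tau_1},\ldots,\mu_{\tau_k}$.
  This gives a random hyperedge inside $I$.
  Any given vertex belongs to it with probability at most $t^{-r}(\alpha|X|)^{-r}$.
  A set meeting all hyperedges inside $I$ therefore has size at least $(\alpha t|X|)^r=\alpha^rN/(2k)$.
  So $I$ is $\alpha^r/(2k)$-far.

  \emph{Indistinguishability.}
  We strengthen the oracle.
  A query names a face $F_i(a)$, and the answer reveals $\rho(F_i(a))$ and the values $\pi_j(a_j)$ for $j\neq i$.
  Consider a deterministic algorithm with $q\leq t^{1/k}/(2k)$ queries.
  Call a transcript \emph{good} if there is no special $a$ for which all of $\pi_1(a_1),\ldots,\pi_k(a_k)$ have been revealed.

  A good transcript does not query all $k$ faces of any special tuple.
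  So, for all bijections consistent with it, the queried bits are uniform and independent under each of $\caD_0$, $\caD_1$ and $\caD_*$.
  Each good transcript thus has the same probability under the three distributions.

  Under $\caD_*$, the bits are independent of the bijections.
  Given the past, a newly revealed value of $\pi_j$ is uniform among at least $t-q$ possibilities.
  At most $q^r$ of these complete a special tuple, since at most $q$ values of each other bijection are known.
  At most $rq$ values are revealed in all.
  Hence the transcript is not good with probability at most
  \[
    \frac{rq^k}{t-q}\leq\frac65\cdot\frac{r}{(2k)^k}<\frac13 .
  \]
  The acceptance probabilities under $\caD_0$ and $\caD_1$ therefore differ by less than $1/3$.
  By averaging, the same holds for randomized algorithms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:lower}]
  Note that $|B|\geq2$.
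  Take the hypergraph of Lemma~\ref{lmm:hyper}, and let $\delta=\alpha^r/(2k)$.
  We build a structure $\caA$ as follows.
  For each $a\in B$, there is an element $c_a$ of weight $1/(2|B|)$.
  For each vertex $z$ and distinct $a,b\in B$, there is an element $(z,a,b)$.
  These elements share the remaining weight $1/2$ equally.

  For each hyperedge $(z_1,\ldots,z_k)$, add a copy of $\caB^{2^k-1}$.
  In this copy, identify the constant tuple $(a,\ldots,a)$ with $c_a$, and identify $\gamma_i(a,b)$ with $(z_i,a,b)$ for $a\neq b$.
  These tuples are pairwise distinct, so the identifications are consistent.
  All other elements of the copy are new and have weight zero.
  The structure $\caA$ has $O_{\caB,k}(N^k)$ elements, as required.

  Given a vertex set $I$, define $f(c_a)=a$, and let $f(z,a,b)$ be $a$ if $z\in I$ and $b$ otherwise.
  For a hyperedge $(z_1,\ldots,z_k)$, let $S=\{i:z_i\notin I\}$.
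  If $S\neq\emptyset$, let $f$ be the projection onto coordinate $S$ on the corresponding copy.
  By the definition of $\gamma_i$, this agrees with the values already assigned.
  If $S=\emptyset$, give the new elements of the copy a fixed value.
  A query to $f$ can be answered with at most $k$ queries to $I$.

  If $I$ is independent, then $f$ is a projection on every copy, so it is a homomorphism.
  Taking $I=\emptyset$ shows in particular that $\caA$ has a homomorphism to $\caB$.

  Suppose that $I$ is $\delta$-far, and let $g$ be any homomorphism.
  If $g(c_a)\neq a$ for some $a$, then $g$ differs from $f$ on weight at least $1/(2|B|)$.
  Otherwise, let $Z$ be the set of vertices $z$ such that $g$ and $f$ differ at some element $(z,a,b)$.
  If $I\setminus Z$ contained a hyperedge, the restriction of $g$ to its copy would be a polymorphism with $g(\gamma_i(a,b))=a$ for all $i,a,b$.
  This would be a $k$-cube polymorphism.
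  Hence $I\setminus Z$ is independent, and $|Z|\geq\delta N$.
  In both cases $g$ differs from $f$ on weight at least $\delta/(2|B|^2)=\alpha^r/(4k|B|^2)$.

  A tester with $q$ queries thus solves the problem of Lemma~\ref{lmm:hyper} with $kq$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}~(ii)]
  If $\caB$ has a $3$-cube polymorphism, the claim follows from Corollary~\ref{crl:cube}, with $c=1/2$.
  So assume that it has none.

  Let $m=\lfloor(192|B|^2\epsilon)^{-1/4}\rfloor$.
  If $\epsilon_0$ is small enough in terms of $|B|$, then $16\leq m\leq\log n$ and $\log m\geq\frac18\log(1/\epsilon)$.
  Let $D$ be the largest even integer not exceeding $c_1\log n/\log\log n$, where $c_1>0$ is a small constant.
  Lemma~\ref{lmm:two} gives a certificate system with $\alpha=1/(4m^2)$, $t\geq m^{D/4}$ and $\log(t|X|)=O(D\log\log n)$.

  Apply Lemma~\ref{lmm:lower} with $r=2$.
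  The choice of $m$ ensures that $\epsilon\leq\alpha^2/(12|B|^2)$.
  For small $c_1$ and large $n$, the structure has at most $n$ elements.
  Every tester therefore makes more than
  \[
    m^{D/12}/18=n^{\Omega(\log(1/\epsilon)/\log\log n)}
  \]
  queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:constant}]
  By Corollary~\ref{crl:cube}, we may assume that $\caB$ has no $4$-cube polymorphism.
  Apply Lemma~\ref{lmm:lower} with $r=3$ to the system of Lemma~\ref{lmm:three}, where $D=\lfloor c_2\log n\rfloor$.
  The structure has $2^{O(D)}$ elements, which is at most $n$ for a small constant $c_2>0$.
  For $\epsilon=128^{-3}/(16|B|^2)$, every tester makes more than $2^{D/32}/32=n^{\Omega(1)}$ queries.
\end{proof}

\end{document}
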